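\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rema}[defi]{Remark}
\newtheorem{exam}[defi]{Example}
\newtheorem{assu}[defi]{Assumption}
\theoremstyle{plain}
\newtheorem{lemm}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\Tt}{\vartheta}
\newcommand{\N}[1]{\|#1\|}
\newcommand{\DP}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
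\newcommand{\tom}{\widetilde{\omega}}

\title{Global well-posedness of a three-dimensional Stokes-shell-transport system modeling shear- and heat-induced dilation of elastic vessels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pressure-driven, quasi-stationary Stokes flow in a three-dimensional vessel whose wall is an undamped, linear or nonlinear Koiter shell with radial displacement. No symmetry is assumed. The elastic energy is critical for the scaling of the problem and does not control the slope of the wall. We prove that solutions with arbitrary finite energy are nevertheless unique, become regular instantly, and stay regular unless the wall touches the axis or the outer boundary. If the wall law penalizes these two events, the problem is globally well-posed in the energy space. We then couple the vessel to heat transport and to a muscle tone regulated by the temperature and by the pointwise wall shear stress, and obtain a unique global solution for large data. The main tool is a Lipschitz estimate for the viscous dissipation with respect to the uniform distance between two walls, with a constant independent of their slopes.
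\end{abstract}

\noindent\textbf{Keywords.} Fluid-structure interaction, Stokes equations, Koiter shell, global regularity, wall shear stress, vasodilation

\medskip\noindent\textbf{MSC2020 subject classification.} 74F10, 35R35, 76D07, 35B65, 92C35

\section{Introduction}

The width of a small artery results from a balance between blood pressure, the elasticity of the wall, and the tone of its smooth muscle. The tone is lowered by nitric oxide (NO), which the endothelium releases when the tissue is warmed and when the blood exerts shear on the wall. A change of width in turn alters both the shear and the supply of heat. In this paper, we show that this feedback loop defines a globally well-posed free boundary problem in three dimensions.

Our starting point is the thermoregulation model of Hacker and Neuss-Radu \cite{HN}. It couples a quasi-stationary Stokes flow, an advection-diffusion equation for the temperature, and an ordinary differential equation (ODE) for NO, and it has a unique global weak solution. In that model, the cross-sections are discs whose radius is a prescribed function of the NO concentration, so the regularity of the domain is known before the flow is computed. The authors of \cite{HN} single out two extensions as major analytical challenges: an elastic wall, and an NO production that depends on the wall shear stress. We treat both at once. The radius becomes an unknown function of the axial and the angular variable, governed by a shell equation and loaded by the fluid stress. As in \cite{HN}, inertia is neglected.

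The core of the paper is Theorem \ref{theo:mech}, which states that the resulting fluid-structure interaction problem is globally well-posed for all data of finite energy. The fully coupled system is solved in Theorem \ref{theo:main}. To explain the difficulty, let $\eta$ be the displacement of the wall. After elimination of the fluid, the leading part of the problem is
\[
B(\eta)\,\pa_t\eta+\Delta^2\eta=0,
\]
where $B(\eta)$ is a Dirichlet-to-Neumann operator of the Stokes system in the deformed domain. The energy bounds $\eta$ in $H^2$. On a two-dimensional wall, this is exactly the regularity left invariant by the scaling $\eta\mapsto\lambda^{-1}\eta(\lambda^3t,\lambda y)$ of the flat problem. Moreover, it gives no Lipschitz bound, whereas the usual estimates for the Stokes system depend on the Lipschitz constant of the boundary. We avoid these estimates. A comparison argument shows that the Dirichlet-to-Neumann operator, viewed as a form on $H^1$, is Lipschitz continuous with respect to the $L^\infty$ norm of the radius, regardless of the slope (Proposition \ref{prop:key}). For the dissipation rate $\cD$, this yields $\cD'\le C(1+\cD)^2$ with a constant controlled by the energy. Since $\cD$ is integrable in time, it stays bounded.

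Concerning the modeling, shear-induced NO production was coupled to the mechanics of an axisymmetric artery in \cite{CK}. For the related problem of plaque growth, Abels and Liu \cite{AL} proved short-time existence for a fluid-structure interaction with reaction and transport. We are not aware of an earlier global well-posedness result for a three-dimensional moving vessel with feedback through the pointwise wall shear stress.

Concerning the analysis, most of the literature deals with the Navier--Stokes equations. Weak solutions up to a degeneration of the geometry were constructed in \cite{CDEG,MC,LR,MS}. In two dimensions, global strong solutions for large data are due to Grandmont and Hillairet \cite{GH} for a damped beam. For an undamped beam, they are due to Schwarzacher and Su \cite{SS} up to contact, and to Liu \cite{Liu} for all times. In three dimensions, strong solutions for elastic shells are known for short times \cite{CS,BMSS2}, and global weak solutions without contact under a restriction on the energy \cite{BKLM}. The closest large-data regularity result is that of Breit, Mensah, Schwarzacher and Su \cite{BMSS1} for damped shells. Besides a Serrin condition on the velocity, it assumes that the displacement stays bounded in $C^1$. In the quasi-stationary regime the first of these two obstructions is absent, and we remove the second. To our knowledge, Theorem \ref{theo:mech} is the first global regularity and uniqueness theorem for a three-dimensional viscous fluid with a moving elastic boundary that needs no smallness, symmetry, or structural damping.

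Several of our tools have precursors. Solenoidal extensions in the direction of the displacement, dilations of the fluid domain, and Korn identities are used in the weak theory \cite{CDEG,LR}. Proposition \ref{prop:key} can be read as a variational substitute for a Rellich identity; see \cite{AA} for refined Rellich inequalities for harmonic functions. Lemma \ref{lemm:trace} adapts a trace inequality of Alazard and Zuily \cite{AZ}. The exclusion of degenerate states by a singular energy in Example \ref{exam:walls} follows an idea of Healey and Kr\"omer \cite{HK}.

Section \ref{sec:model} contains the model and the assumptions. The results are stated at the beginning of Section \ref{sec:result} and proved in its subsections.

\paragraph{Notation}
We use cylindrical coordinates $(x_1,\varphi,r)$ with frame $(e_1,e_\varphi,e_r)$, and write $y=(x_1,\varphi)\in\omega:=(0,L)\times\R/2\pi\mathbb{Z}$. Gradients of functions on $\omega$ are taken with respect to $y$. The symmetric gradient of a vector field $u$ is $e(u)$, and $f^+=\max\{f,0\}$, $f^-=\min\{f,0\}$.

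Let $\tom:=\R/2L\mathbb{Z}\times\R/2\pi\mathbb{Z}$. We denote by $X^s$ the subspace of $H^s(\tom)$ of elements that are odd in $x_1$, with norm $\N{\cdot}_s$. By restriction, $X^0=L^2(\omega)$, $X^1=H^1_0(\omega)$ and $X^2=H^2(\omega)\cap H^1_0(\omega)$. The dual of $X^s$ is $X^{-s}$, and $\DP{\cdot,\cdot}$ extends the inner product of $L^2(\omega)$. Radii are always extended \emph{evenly} to $\tom$. Functions in $H^2(\omega)$ are multipliers on $X^0$ and $X^1$, hence on $X^s$ for $|s|\le1$. Finally, $Y$ is the algebra $X^1\cap L^\infty$ with norm $\N{v}_Y=\N{v}_1+\N{v}_{L^\infty}$. Splitting the Fourier series at frequency $n\ge1$ gives $\N{v}_Y\le C(n^{1/2}\N{v}_{1/2}+n^{-1}\N{v}_2)$, and therefore
\begin{equation}\label{eq:agmon}
\N{v}_Y^3\le C\N{v}_{1/2}^2\N{v}_2\qquad\text{for }v\in X^2.
\end{equation}

\section{Mathematical model}\label{sec:model}

\subsection{The deformed vessel}

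The vessel lies in the block of tissue $\Omega=(0,L)\times(-\frac12,\frac12)^2$. A radius $R:\overline\omega\to(0,\frac12)$ determines the lumen $\Omega_R=\{0<x_1<L,\ r<R(y)\}$, the wall $\Sigma_R=\{r=R(y)\}$, and the union $\Gamma_R$ of the two flat ends. On the wall,
\[
n\,d\sigma=R\,\nu\,dy,\qquad \nu:=e_r-\pa_1R\,e_1-R^{-1}\pa_\varphi R\,e_\varphi .
\]
For a constant reference radius $R_0\in(0,\frac12)$, these sets are called $\Omega_f$, $\Sigma$ and $\Gamma_f$. We put $\Omega_s=\Omega\setminus\overline{\Omega_f}$ and let $\Gamma_D$ be the face $x_3=\frac12$ of $\Omega$.

Fix a smooth function $\rho:(0,\frac12)\times[0,\infty)\to[0,\infty)$ with
\[
\pa_r\rho>0,\quad\rho(R,0)=0,\quad\pa_r\rho(R,0)=1,\quad\rho(R,R_0)=R,\quad\rho(R,r)=r\ \text{ for }r\ge\tfrac12 .
\]
For instance, take a smooth vector field on $\R$ that is positive on $(0,\frac12)$ and zero elsewhere, and let $\rho(R,\cdot)$ be the flow map that carries $R_0$ to $R$. For $R\in C^1$, the deformation
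\[
S_R(x)=x_1e_1+\rho(R(y),r)\,e_r
\]
is a bi-Lipschitz map of $\Omega$ onto itself with $S_R(\Omega_f)=\Omega_R$. In the cylindrical frame, the entries of $DS_R$ are smooth functions of $(R,\nabla R,r)$.

\subsection{Stokes system for the blood}

Let $\sigma(u,p)=2\mu\,e(u)-pI$, and let $P(t,x_1)$ be the affine interpolation of given pressures $P_0(t)$ at $x_1=0$ and $P_L(t)$ at $x_1=L$. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:stokes}
\left\{\begin{aligned}
&\Div\sigma(u,p)=0,\quad\Div u=0&&\text{in }\Omega_{R(t)},\\
&u=\pa_tR\,e_r&&\text{on }\Sigma_{R(t)},\\
&u_2=u_3=0,\quad n\cdot\sigma(u,p)n=-P&&\text{on }\Gamma_{R(t)}.
\end{aligned}\right.
\end{equation}
Thus blood can enter and leave through both ends. There we prescribe zero tangential velocity, as in \cite{MC}, instead of the zero tangential stress used in \cite{HN}. The wall shear stress is
\[
\tau:=(I-n\otimes n)\,\sigma(u,p)\,n\quad\text{on }\Sigma_{R(t)},
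\]
regarded as a function of $(t,y)$.

\subsection{Shell equation for the wall}

To cover linear and nonlinear shells together, we describe the wall by $\eta=\psi(R)$, where $\psi\in C^\infty([0,\frac12])$ is fixed, $\psi'>0$ on $(0,\frac12)$, and $\psi(R_0)=0$. From now on, $R$ and $\eta$ are always related in this way. The wall is clamped at its ends. The admissible states and their nondegenerate convex subsets are
\[
\cU=\{\eta\in H^2_0(\omega):0<R<\tfrac12\text{ on }\overline\omega\},\qquad
\cU_M=\{\eta\in\cU:\N{\eta}_2\le M,\ \tfrac1M\le R\le\tfrac12-\tfrac1M\}.
\]
The elastic energy of the wall, including its support by the tissue, is
\begin{equation}\label{eq:energy}
E(\eta)=\frac12\int_\omega\mathbb{A}\nabla^2\eta:\nabla^2\eta\,dy+\cQ(\eta),\qquad
\cQ(\eta)=\int_\omega Q_1(\eta,\nabla\eta):\nabla^2\eta+Q_0(\eta,\nabla\eta)\,dy .
\end{equation}
Its derivative is $E'(\eta)=\cA\eta+\cQ'(\eta)$ with $\cA\eta=\Div\Div(\mathbb{A}\nabla^2\eta)$. Given an active load $f$, the balance of radial forces reads
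\begin{equation}\label{eq:wall}
\psi'(R)\,E'(\eta)=f-R\,\sigma(u,p)\nu\cdot e_r\quad\text{in }(0,T)\times\omega,\qquad\eta(0)=\eta^0 .
\end{equation}
We call \eqref{eq:stokes}, \eqref{eq:wall} the \emph{mechanical subsystem}.

\subsection{Heat transport and NO production}

For the temperatures $\Tt=(\Tt_f,\Tt_s)$ of blood and tissue, we take over the weak formulation in the reference domain from \cite[Section 2.5]{HN}. Let
\[
S=S_{R(t)},\quad F=DS,\quad J=\det F,\quad A=JF^{-1},\quad K^F_{f/s}=AK_{f/s}F^{-T},\quad w=u\circ S-\pa_tS,
\]
let $V=H^1(\Omega_f)\times\{\zeta_s\in H^1(\Omega_s):\zeta_s=0\text{ on }\Gamma_D\}$, and define
\begin{align*}
\mathfrak a(t;\Tt,\zeta)={}&\int_{\Omega_f}(K_f^F\nabla\Tt_f-\Tt_fAw)\cdot\nabla\zeta_f\,dx+\int_{\Omega_s}K_s^F\nabla\Tt_s\cdot\nabla\zeta_s\,dx\\
&+\int_{\Gamma_f}\Tt_f(w\cdot n)^+\zeta_fJ\,d\sigma+\int_\Sigma\alpha(\Tt_f-\Tt_s)(\zeta_f-\zeta_s)J|F^{-T}n|\,d\sigma .
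\end{align*}
The advection-diffusion equation is
\begin{equation}\label{eq:heat}
\DP{\pa_t(J\Tt),\zeta}_{V',V}+\mathfrak a(t;\Tt,\zeta)=-\int_{\Gamma_f}f_{in}(w\cdot n)^-\zeta_fJ\,d\sigma\quad\text{for all }\zeta\in V,\qquad\Tt(0)=\Tt^0 .
\end{equation}
It encodes a Danckwerts condition with inflow temperature $f_{in}$ and an imperfect heat transfer across the wall. As in \cite{HN}, the tissue senses the averaged temperature
\[
\mathcal T(\Tt_s)(t)=\frac1{|\Omega_s|}\int_0^\gamma K_\gamma(s)\int_{\Omega_s}\Tt_s(t-s,x)\,dx\,ds,\qquad\Tt_s(t):=\Tt_s^0\text{ for }t\le0 .
\]
The NO concentration $c(t,y)$ responds to this average and to the local shear stress, and it determines the active load:
\begin{equation}\label{eq:ode}
\pa_tc=-kc+G\big(y,\mathcal T(\Tt_s)(t),\tau(t,y)\big),\qquad c(0)=c^0,\qquad f=H(c).
\end{equation}

\subsection{Notion of solution and assumptions}

For $0\le\delta<T$, let $\EE(\delta,T)$ be the space of all $\eta$ with
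\[
\eta\in L^\infty(\delta,T;H^{7/2}(\omega))\cap L^2(\delta,T;H^4(\omega)),\qquad
\pa_t\eta\in L^\infty(\delta,T;X^{1/2})\cap L^2(\delta,T;H^2_0(\omega)).
\]

\begin{defi}\label{defi:solution}
A \textbf{solution of the mechanical subsystem} is a function $\eta\in C([0,T];H^2_0(\omega))$ with values in $\cU$ such that
\[
\pa_t\eta\in L^2(0,T;X^{1/2}),\qquad\sqrt t\,\pa_t\eta\in L^2(0,T;H_0^2(\omega)),\qquad\eta\in\EE(\delta,T)\ \text{ for all }\delta\in(0,T),
\]
and \eqref{eq:wall} holds, where $(u,p)(t)$ is the weak solution of \eqref{eq:stokes} for a.e.\ $t$.

A \textbf{solution of the fully coupled system} is a triple $(c,\eta,\Tt)$ with the following properties. The map $c:[0,T]\to L^\infty(\omega)$ is Lipschitz continuous, $\eta\in\EE(0,T)$ solves the mechanical subsystem with $f=H(c)$, we have $\Tt\in L^2(0,T;V)$ and $\pa_t(J\Tt)\in L^2(0,T;V')$, and \eqref{eq:heat} and \eqref{eq:ode} hold.
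\end{defi}

For $t>0$, the wall is of class $C^2$. By Lemma \ref{lemm:regular} below, $\tau$ and all terms in \eqref{eq:wall} belong to $L^2(\omega)$ for a.e.\ $t$.

\begin{assu}\label{assu:data}
The data have the following properties.
\begin{enumerate}
\item[(A1)] The tensor $\mathbb A$ is constant, symmetric, and positive definite on symmetric matrices. The functions $Q_0$, $Q_1$ are polynomials in $\nabla\eta$ whose coefficients are smooth functions of $\eta\in(\psi(0),\psi(\frac12))$.
\item[(A2)] Every sublevel set $\{\eta\in\cU:E(\eta)\le C\}$ is contained in some $\cU_M$.
\item[(A3)] The numbers $T,L,\mu,\alpha,k,\gamma$ are positive, $P_0,P_L\in W^{1,\infty}(0,T)$, the matrices $K_f,K_s$ are symmetric and positive definite, and $K_\gamma\in C([0,\gamma])$.
\item[(A4)] The function $G:\omega\times\R\times\R^3\to\R$ is bounded and measurable, and Lipschitz continuous in its last two arguments, uniformly in $y$. The function $H:\R\to\R$ is Lipschitz continuous.
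\item[(A5)] We have $\eta^0\in\cU\cap H^4(\omega)$, and $c^0$, $\Tt^0$, $f_{in}$ are bounded and measurable.
\end{enumerate}
\end{assu}

\begin{exam}\label{exam:walls}
Let $W\in C^\infty((0,\frac12))$ satisfy, with some $c_W,C_W>0$,
\begin{equation}\label{eq:barrier}
W(R)\ge c_W\big(\psi(R)-\psi(0)\big)^{-2}+c_W\big(\psi(\tfrac12)-\psi(R)\big)^{-2}-C_W .
\end{equation}
Then $E=E_{sh}+\int_\omega W(R)\,dy$ fulfills (A1) and (A2) for the following shell energies $E_{sh}$.

(a) \emph{Linear Koiter shell.} Here $\eta=R-R_0$, and $E_{sh}$ is the leading term of \eqref{eq:energy} plus quadratic terms of lower order. Since $|\eta|<\frac12$, these are bounded by $\ee\N{\eta}_2^2+C_\ee$. The growth $R^{-2}$ required by \eqref{eq:barrier} at the axis is exactly that of the incompressible neo-Hookean hoop energy $(R/R_0)^2+(R_0/R)^2$. The growth at $R=\frac12$ represents the resistance of the compressed tissue.

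(b) \emph{Nonlinear Koiter shell}, in the form used in \cite{MS}. Here $\eta=\frac12(R^2-R_0^2)$. The energy is a sum of positive definite quadratic forms in the change of metric $\nabla R\otimes\nabla R+\mathrm{diag}(0,R^2-R_0^2)$ and in the change of curvature, which is computed with the normal $R\nu$. Since $R\nabla^2R=\nabla^2\eta-\nabla R\otimes\nabla R$, the change of curvature is, up to a constant factor, $\nabla^2\eta$ plus a quadratic polynomial in $(R,\nabla R)$. The first form controls $\N{\nabla R}_{L^4}$, and then the second controls $\N{\eta}_2$.

In both cases, a bound on $E$ bounds $\N{\eta}_2$ and $\int_\omega W(R)\,dy$. Extend $\eta$ evenly, so that $\eta\in H^2(\tom)$. By the Cauchy--Schwarz inequality,
\[
|\eta(y+h)+\eta(y-h)-2\eta(y)|\le C\sum_\xi\min\{1,|h|^2|\xi|^2\}\,|\widehat\eta(\xi)|\le C\N{\eta}_2|h| .
\]
If the positive function $\eta-\psi(0)$ has its minimum $\ee$ at $y$, it is therefore at most $2\ee+C|h|$ at $y+h$. As $\int_{|h|<h_0}(2\ee+C|h|)^{-2}dh\to\infty$ for $\ee\to0$, condition \eqref{eq:barrier} bounds $\ee$ from below. The same argument applies to $\psi(\frac12)-\eta$. This proves (A2).
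\end{exam}

\section{Global-in-time well-posedness}\label{sec:result}

\begin{theo}[Fully coupled system]\label{theo:main}
Let Assumption \ref{assu:data} hold. Then the fully coupled system has exactly one solution on $[0,T]$.
\end{theo}

There is no restriction on $T$ or on the size of the data. The theorem rests on the following result, in which the initial wall need not be a Lipschitz graph.

\begin{theo}[Mechanical subsystem in the energy space]\label{theo:mech}
Assume (A1)--(A3) and $f\in W^{1,\infty}(0,T;L^2(\omega))$.
\begin{enumerate}
\item[(i)] For every $\eta^0\in\cU$, the mechanical subsystem has exactly one solution. The map $\eta^0\mapsto\eta$ is continuous from $\cU\subset H^2_0(\omega)$ to $C([0,T];H^2_0(\omega))$.
\item[(ii)] If $\eta^0\in\cU\cap H^4(\omega)$, then $\eta\in\EE(0,T)$. Moreover, $\N{\eta}_{\EE(0,T)}\le C$ and $\eta(t)\in\cU_M$ for all $t$, where $C$ and $M$ depend on $f$ only through a bound for its norm.
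\end{enumerate}
\end{theo}

Without the potential $W$, contact is the only possible singularity.

\begin{coro}\label{coro:contact}
Assume (A3), let $f$ be as above and $\eta^0\in\cU$, and let $E=E_{sh}$ be one of the Koiter energies of Example \ref{exam:walls}. Then either the mechanical subsystem has a unique solution on $[0,T]$, or there is $T_*\in(0,T]$ such that it has a unique solution on every $[0,T']$ with $T'<T_*$, and
\[
\liminf_{t\to T_*}\ \min_{y\in\overline\omega}\ \min\{R(t,y),\tfrac12-R(t,y)\}=0 .
\]
\end{coro}

Sections \ref{subsec:slope} and \ref{subsec:regular} concern the Stokes system at a fixed time. Theorem \ref{theo:mech} and its corollary are proved in Sections \ref{subsec:existence} and \ref{subsec:uniqueness}. Sections \ref{subsec:stability} and \ref{subsec:heat} show that the shear stress and the temperature depend Lipschitz continuously on the load, and Section \ref{subsec:fixed} closes the loop. Constants denoted by $C_M$ or $c_M$ depend only on $M$ and the fixed data.

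\subsection{Estimates for the Stokes system that do not depend on the slope}\label{subsec:slope}

Let $\cR_M$ be the set of even functions $R\in C^1(\tom)$ with $\frac1M\le R\le\frac12$. No bound on $\nabla R$ is imposed. For $R\in\cR_M$ and $a\in X^{1/2}$, put
\[
\cV_R(a)=\big\{u\in H^1(\Omega_R)^3:\ \Div u=0,\quad u=\tfrac aR\,e_r\text{ on }\Sigma_R,\quad u_2=u_3=0\text{ on }\Gamma_R\big\}.
\]
In the model, $a=R\,\pa_tR$ is the flux through the wall per unit parameter area. Extending $u_1$ evenly and $u_2,u_3$ oddly in $x_1$ turns $u\in\cV_R(a)$ into a solenoidal $H^1$ field on the periodic tube $\widetilde\Omega_R=\{y\in\tom,\ r<R(y)\}$. Conversely, the boundary values $\frac aRe_r$ on $\pa\widetilde\Omega_R$ have total flux $\int_{\tom}a\,dy=0$. They thus have a solenoidal extension, and symmetrizing it shows that $\cV_R(a)\neq\emptyset$.

\begin{lemm}\label{lemm:korn}
For $R\in\cR_M$ and $u\in\cV_R(a)$, we have
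\[
\N{u_1}_{H^1(\Omega_R)}\le C\N{e(u)}_{L^2(\Omega_R)},\qquad\N{u}_{H^1(\Omega_R)}\le C_M\N{e(u)}_{L^2(\Omega_R)},
\]
where $C$ does not depend on $M$.
\end{lemm}

\begin{proof}
Let $d_{ij}=\pa_iu_i\,\pa_ju_j-\pa_ju_i\,\pa_iu_j$. Since $\Div u=0$,
\[
2|e(u)|^2=|Du|^2-2(d_{12}+d_{13}+d_{23}).
\]
The reflected component $u_1$ lies in $H^1_0(\widetilde\Omega_R)$, so the Jacobians $d_{12}$ and $d_{13}$, which are even in $x_1$, have integral zero. From $2d_{23}\le\sum_{i,j\ge2}|\pa_ju_i|^2$ we get $\N{\nabla u_1}_{L^2}^2\le2\N{e(u)}_{L^2}^2$. The first estimate follows by extending $u_1$ by zero to the cylinder $r<1$ and using Poincar\'e's inequality.

On almost every cross-section, $2\int d_{23}=\oint(u_2\,du_3-u_3\,du_2)=\int(a/R)^2d\varphi$. This is clear for smooth boundary values and extends to $H^{1/2}$ by density. Hence
\begin{equation}\label{eq:korn}
\N{Du}_{L^2(\Omega_R)}^2=2\N{e(u)}_{L^2(\Omega_R)}^2+\int_\omega(a/R)^2dy .
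\end{equation}
Consider the fixed cylinder $Z=\Omega_{1/M}\subset\Omega_R$. A rigid motion whose last two components vanish on both ends of $Z$ is a multiple of $e_1$. Korn's inequality on $Z$ thus gives $\N{(u_2,u_3)}_{H^1(Z)}\le C_M\N{e(u)}_{L^2}$. Since
\[
\frac aR=u\cdot e_r\big|_{r=1/M}+\int_{1/M}^{R}e_r\cdot e(u)e_r\,dr,
\]
the last term in \eqref{eq:korn} is at most $C_M\N{e(u)}_{L^2}^2$. Finally, integration along rays bounds $\N{u}_{L^2(\Omega_R)}$ by $C_M(\N{u}_{H^1(Z)}+\N{Du}_{L^2(\Omega_R)})$.
\end{proof}

Set $\beta=(P_0-P_L)/L$ and $q=p-P$. Then \eqref{eq:stokes} becomes $-\Div\sigma(u,q)=\beta e_1$ with $n\cdot\sigma(u,q)n=0$ on $\Gamma_R$. Its weak solution is the unique minimizer in
\[
\Phi_R(a,\beta):=\min_{u\in\cV_R(a)}\int_{\Omega_R}\mu|e(u)|^2-\beta u_1\,dx .
\]
Let $u^a$ be the minimizer for $\beta=0$, and define
\[
\DP{\Lambda_Ra,\tilde a}=2\mu\int_{\Omega_R}e(u^a):e(u^{\tilde a})\,dx,\qquad\DP{\ell_R,a}=\int_{\Omega_R}u^a_1\,dx .
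\]
The general minimizer is $u^a+\beta u^*$ with $u^*\in\cV_R(0)$, and $e(u^a)$ is orthogonal to $e(u^*)$ in $L^2$. Inserting this into $\Phi_R$, and testing the Stokes system with $u^{\tilde a}$, we find
\begin{equation}\label{eq:traction}
\Phi_R(a,\beta)=\tfrac12\DP{\Lambda_Ra,a}-\beta\DP{\ell_R,a}+\beta^2\Phi_R(0,1),\qquad\sigma(u,p)\nu\cdot e_r=\Lambda_Ra-\beta\ell_R-P .
\end{equation}
By Lemma \ref{lemm:korn}, with $C$ independent of $M$,
\begin{equation}\label{eq:ell}
|\DP{\ell_R,a}|\le C\DP{\Lambda_Ra,a}^{1/2}.
\end{equation}
The next proposition is the key estimate of the paper.

\begin{prop}\label{prop:key}
For all $R,\tilde R\in\cR_M$,
\begin{align*}
\N{\Lambda_R}_{X^1\to X^{-1}}+\N{\ell_R}_{-1}&\le C_M,\\
\N{\Lambda_R-\Lambda_{\tilde R}}_{X^1\to X^{-1}}+\N{\ell_R-\ell_{\tilde R}}_{-1}&\le C_M\N{R-\tilde R}_{L^\infty}.
\end{align*}
\end{prop}

\begin{proof}
Let $a\in X^1$. Away from the axis, the field $U=\frac{a(y)}re_r$ is solenoidal, has no axial component, and vanishes for $x_1\in\{0,L\}$. It takes the correct boundary values on \emph{every} wall. Hence, if $0<r_0\le R'\le R''\le\frac12$, any element of $\cV_{R'}(a)$ can be extended by $U$ to an element of $\cV_{R''}(a)$, and
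\begin{equation}\label{eq:layer}
\N{U}^2_{H^1(\Omega_{R''}\setminus\overline{\Omega_{R'}})}\le C(r_0)\,\N{R''-R'}_{L^\infty}\N{a}_1^2 .
\end{equation}
Starting from the cylinder $R'=1/M$, we obtain an element of $\cV_R(a)$ of norm at most $C_M\N{a}_1$. By minimality and Lemma \ref{lemm:korn}, the minimizer $u$ for $\Phi_R(a,\beta)$ then satisfies
\begin{equation}\label{eq:ubound}
\N{u}_{H^1(\Omega_R)}\le C_M(\N{a}_1+|\beta|).
\end{equation}
This proves the first estimate.

Let $\ee=\N{R-\tilde R}_{L^\infty}$ and $\lambda=(1+M\ee)^{-1}$. Since $R\le\tilde R+\ee\le(1+M\ee)\tilde R$, we have
\[
c_M\le\lambda R\le\tilde R\le\lambda R+C_M\ee .
\]
We shrink the cross-sections by the factor $\lambda$ and put
\[
u^{(\lambda)}(x)=(\lambda^{-2}u_1,\lambda^{-1}u_2,\lambda^{-1}u_3)(x_1,x_2/\lambda,x_3/\lambda).
\]
This field is solenoidal and equals $\frac a{\lambda R}e_r$ on $\Sigma_{\lambda R}$. So it belongs to $\cV_{\lambda R}(a)$, with the same $a$. The integral of the first component is unchanged. Each entry of the Jacobian is multiplied by a power of $\lambda$, so the integral of $|e(\cdot)|^2$ changes by at most $C_M\ee\N{Du}_{L^2}^2$. Now extend $u^{(\lambda)}$ by $U$ to $\Omega_{\tilde R}$ and use the result as a competitor. By \eqref{eq:layer} and \eqref{eq:ubound},
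\[
\Phi_{\tilde R}(a,\beta)\le\Phi_R(a,\beta)+C_M\ee\,(\N{a}_1^2+\beta^2).
\]
The roles of $R$ and $\tilde R$ can be exchanged. Thus the quadratic form $\Phi_R-\Phi_{\tilde R}$ on $X^1\times\R$ has norm at most $C_M\ee$. Polarization and \eqref{eq:traction} give the second estimate.
\end{proof}

\begin{lemm}\label{lemm:trace}
For $R\in\cR_M\cap H^2(\tom)$ and $a\in X^{1/2}$, we have
\[
\N{a}_{1/2}^2\le C_M(1+\N{R}_{H^2})\DP{\Lambda_Ra,a}.
\]
\end{lemm}

\begin{proof}
We work on $\tom$, with $L^2$ inner product $(\cdot,\cdot)$. Let $\chi(r)$ be a smooth function that vanishes for $r\le\frac1{2M}$ and equals $1$ for $r\ge\frac1M$. Put $h(y,r)=\chi(r)\,r\,u^a\cdot e_r$ on $\{-\infty<r<R(y)\}$. By Lemma \ref{lemm:korn}, the $H^1$ norm of $h$ in the variables $(y,r)$ is at most $C_M\DP{\Lambda_Ra,a}^{1/2}$. For $s<0$, let $h^s$, $h^s_j$ and $h^s_r$ be the values of $h$, $\pa_{y_j}h$ and $\pa_rh$ at $(y,R(y)+s)$. Then $h^0=a$, $\pa_sh^s=h^s_r$, and $\pa_{y_j}h^s=h_j^s+\pa_jR\,h_r^s$.

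Write $|\nabla|=\sum_j\mathsf R_j\pa_{y_j}$, where $\mathsf R_j$ is the Riesz transform with symbol $-i\xi_j/|\xi|$ (zero at $\xi=0$). Since $\mathsf R_j$ is skew-adjoint,
\[
(|\nabla|a,a)=2\int_{-\infty}^0(|\nabla|h^s,h^s_r)\,ds=\sum_{j=1}^2\int_{-\infty}^02(\mathsf R_jh_j^s,h^s_r)+([\mathsf R_j,\pa_jR]h^s_r,h^s_r)\,ds .
\]
As $a$ has mean zero, it remains to show that $|([\mathsf R_j,b]g,g)|\le C\N{\nabla b}_{L^2}\N{g}_{L^2}^2$. The values of the symbol at two frequencies $\xi,\xi'$ of the lattice differ by at most $C|\xi-\xi'|/(1+|\xi|+|\xi'|)$. Let $g_l$ be the restriction of $|\widehat g|$ to $2^l\le1+|\xi|<2^{l+1}$. In two dimensions, $\N{g_l}_{\ell^1}\le C2^l\N{g_l}_{\ell^2}$. Young's convolution inequality therefore gives
\begin{align*}
|([\mathsf R_j,b]g,g)|&\le C\sum_{\xi,\xi'}\frac{|\widehat{\nabla b}(\xi-\xi')|\,|\widehat g(\xi)|\,|\widehat g(\xi')|}{1+|\xi|+|\xi'|}\\
&\le C\N{\nabla b}_{L^2}\sum_{l'\le l}2^{l'-l}\N{g_{l'}}_{\ell^2}\N{g_l}_{\ell^2}\le C\N{\nabla b}_{L^2}\N{g}_{L^2}^2 .\qedhere
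\end{align*}
\end{proof}

\subsection{Regular walls and the wall shear stress}\label{subsec:regular}

The estimates of this section do depend on the slope. They will be used only after the slope has been bounded. Let $\mathcal O=\{R\in C^1(\tom):0<R<\frac12\}$ and
\[
\mathcal K_M=\{R\in C^2(\tom):\N{R}_{C^2}\le M,\ \tfrac1M\le R\le\tfrac12-\tfrac1M\}.
\]

\begin{lemm}\label{lemm:regular}
(i) For even $R$ in a compact subset of $\mathcal O$, the operator $\Lambda_R:X^{1/2}\to X^{-1/2}$ and the functional $\ell_R\in X^{-1/2}$ are uniformly bounded.

(ii) For even $R\in\mathcal K_M$, the operator $\Lambda_R:X^1\to X^0$ is an isomorphism. The linear maps
\begin{gather*}
\Lambda_R:X^1\to X^0,\qquad\Lambda_R^{-1}:X^0\to X^1,\qquad\ell_R:X^0\to\R,\\
X^1\times\R\ni(a,\beta)\mapsto\tau\in L^2(\omega)^3,\qquad X^{1/2}\times\R\ni(a,\beta)\mapsto u\circ S_R\in H^1(\Omega_f)^3
\end{gather*}
have norm at most $C_M$, and they are Lipschitz continuous functions of $R$ with respect to the $C^2$ norm, with constant $C_M$.
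\end{lemm}

\begin{proof}
In order to use translations, we drop the parity conditions. Let $\dot H^s$ be the mean-free part of $H^s(\tom)$. For $R\in\mathcal O$ and $(a,\beta)\in\dot H^{1/2}\times\R$, consider
\[
-\Div\sigma(u,q)=\beta e_1,\quad\Div u=0\quad\text{in }\widetilde\Omega_R,\qquad u=\tfrac aRe_r\quad\text{on }\pa\widetilde\Omega_R,
\]
where $q\circ S_R$ is normalized to have mean zero. For even $R$ and odd $a$, uniqueness shows that $u$ is the reflection of the minimizer above and that $q$ is odd.

Pull the problem back by $S_R$, subtract a fixed linear lifting of the boundary values, and test the divergence constraint with mean-free functions. Nothing is lost by the last restriction, because the total flux vanishes. We obtain a saddle point problem on fixed spaces, whose coefficients in $L^\infty$ depend smoothly on $R\in\mathcal O$. For each $R$, its operator is an isomorphism, by the theory of the Stokes system in Lipschitz domains \cite[Chapter IV]{Galdi}. Since inversion is smooth, the solution operator $(a,\beta)\mapsto(u,q)\circ S_R\in H^1\times L^2$ is a smooth function of $R\in\mathcal O$. The same then holds for the traction $\mathbf t_R(a,\beta)=R\,\sigma(u,q)\nu\in H^{-1/2}(\tom)^3$, which is defined by
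\[
\mathbf t_R(a,\beta)\big[\zeta|_{\pa\widetilde\Omega_R}\big]=\int_{\widetilde\Omega_R}\sigma(u,q):\nabla\zeta-\beta\zeta_1\,dx,\qquad\zeta\in H^1(\widetilde\Omega_R)^3,
\]
and expressed in the cylindrical frame. In view of \eqref{eq:traction}, this proves (i).

Let $\widetilde\Lambda_R:\dot H^{1/2}\to\dot H^{-1/2}$ assign to $a$ the mean-free part of $R^{-1}\mathbf t_R(a,0)\cdot e_r$. Its quadratic form is $2\mu\int|e(u)|^2$. A periodic rigid motion has the form $b+\kappa re_\varphi$ with $b\in\R^3$ and $\kappa\in\R$, and it vanishes if it is radial on the whole wall. By Korn's inequality, $\widetilde\Lambda_R$ is therefore coercive, and $\widetilde\Lambda_R^{-1}$ is also smooth in $R\in\mathcal O$. For even $R$, both operators preserve parity, and $\widetilde\Lambda_R=\Lambda_R$ on odd functions.

Let $\mathsf L_R:H^s\to H^{s'}$ stand for $\mathbf t_R$, with $(s,s')=(\frac12,-\frac12)$, or for $\widetilde\Lambda_R^{-1}$, with $(s,s')=(-\frac12,\frac12)$. Here the argument is mean-free, and $\beta$ is treated as a constant function. The construction is invariant under translations along the axis and rotations about it, that is,
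\[
(\mathsf L_Ra)(\cdot+h)=\mathsf L_{R(\cdot+h)}\big(a(\cdot+h)\big)\qquad\text{for }h\in\R^2 .
\]
For $R\in C^2$ and $a\in H^{s+1}$, the right-hand side is differentiable in $h$ with values in $H^{s'}$. Hence
\[
\pa_j(\mathsf L_Ra)=\mathsf L_R\,\pa_ja+D\mathsf L_R[\pa_jR]\,a .
\]
The set $\mathcal K_M$ is convex and relatively compact in $\mathcal O$, so $\mathsf L$, $D\mathsf L$ and $D^2\mathsf L$ are bounded on it. Consequently, $\mathsf L_R:H^{s+1}\to H^{s'+1}$ is bounded and Lipschitz continuous in $R\in\mathcal K_M$ for the $C^2$ norm. By interpolation, so is $\mathsf L_R:H^{s+1/2}\to H^{s'+1/2}$. Since $\tau=(R|\nu|)^{-1}(I-n\otimes n)\mathbf t_R$, assertion (ii) follows.
\end{proof}

\subsection{Existence of solutions for the mechanical subsystem}\label{subsec:existence}

Let $b=R/\psi'(R)$, so that $a=b\,\pa_t\eta$. By \eqref{eq:traction}, the mechanical subsystem is equivalent to
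\begin{equation}\label{eq:reduced}
B(\eta)\,\pa_t\eta+E'(\eta)=g(t,\eta),\qquad B(\eta)v:=b\,\Lambda_R(bv),\qquad g:=\frac f{\psi'(R)}+b\,(P+\beta\ell_R).
\end{equation}
On $\cU_M$, the functions $b$, $1/b$ and $1/\psi'(R)$ are bounded in $H^2(\omega)$, and their differences at two states $\eta,\tilde\eta$ are bounded in $Y$ by $C_M\N{\eta-\tilde\eta}_Y$. Proposition \ref{prop:key} and Lemma \ref{lemm:trace} thus give, for $\eta,\tilde\eta\in\cU_M\cap C^1(\overline\omega)$ and $v,z\in Y$,
\begin{align}
c_M\N{v}_{1/2}^2\le\DP{B(\eta)v,v}&\le C_M\N{v}_1^2,\qquad\N{g(t,\eta)}_{-1}\le C_M,\label{eq:B1}\\
|\DP{(B(\eta)-B(\tilde\eta))v,z}|&\le C_M\N{\eta-\tilde\eta}_Y\N{v}_Y\N{z}_Y,\label{eq:B2}\\
|\DP{g(t,\eta)-g(s,\tilde\eta),z}|&\le C_M(|t-s|+\N{\eta-\tilde\eta}_Y)\N{z}_Y.\label{eq:B3}
\end{align}
Here and below, constants depend on $f$ only through a bound for its norm in $W^{1,\infty}(0,T;L^2(\omega))$.

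The operator $\cA$ with domain $H^4(\omega)\cap H^2_0(\omega)$ is positive and self-adjoint in $L^2(\omega)$, and $D(\cA^{1/2})=H_0^2(\omega)$. By interpolation \cite[Chapter 1]{LM},
\begin{equation}\label{eq:domains}
D(\cA^{1/4})=X^1,\qquad D(\cA^{1/8})=X^{1/2},\qquad D(\cA^{s/4})\hookrightarrow H^s(\omega)\quad\text{for }0\le s\le4 .
\end{equation}

\begin{lemm}\label{lemm:elastic}
The functional $\cQ$ is weakly sequentially continuous on $\cU_M$. Its derivative $\cQ'$ is bounded and Lipschitz continuous from $H^3$-bounded subsets of $\cU_M$, with the $H^3$ norm, to $L^2(\omega)$. Moreover, for $\eta\in\cU_M$ and $z\in H^2_0(\omega)$,
\begin{align}
E''(\eta)[z,z]&\ge c\N{z}_2^2-C_M\N{z}_0^2,\label{eq:E1}\\
\N{\cQ'(\eta)}_{-1}&\le C_M\big(1+\N{\eta}_{H^3}^{1/2}\big)\qquad\text{if }\eta\in H^3(\omega).\label{eq:E2}
\end{align}
\end{lemm}

\begin{proof}
The first claim holds because $H^2$ embeds compactly into $W^{1,q}$ for all $q<\infty$. Next, $\cQ'(\eta)$ is a sum of smooth functions of $(\eta,\nabla\eta)$, each multiplied by $1$, by a second or third derivative of $\eta$, or by a product of two second derivatives. The second claim follows from $H^3\hookrightarrow C^1\cap W^{2,4}$.

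On $\cU_M$, every polynomial in $\nabla\eta$ is bounded in $L^6$. H\"older's inequality gives
\[
|\cQ''(\eta)[z,z]|\le C_M\big(\N{z}_{W^{1,6}}\N{z}_2+\N{z}_{W^{1,6}}^2\big)\le\ee\N{z}_2^2+C_{M,\ee}\N{z}_0^2,
\]
and hence \eqref{eq:E1}. For \eqref{eq:E2}, integrate the term $Q_1:\nabla^2z$ in $\DP{\cQ'(\eta),z}$ by parts once. This yields $\N{\cQ'(\eta)}_{-1}\le C_M(1+\N{\nabla\eta}_{L^\infty})^m$ for a fixed integer $m\ge1$. Finally, $\N{\nabla\eta}_{L^\infty}\le C\N{\eta}_{H^{2+s}}\le C_M\N{\eta}_{H^3}^s$ with $s=\frac1{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:mech}: existence and estimates]
Let $\Pi_n$ be the projection onto the span of the first $n$ eigenfunctions of $\cA$. By \eqref{eq:domains} and duality, the $\Pi_n$ are uniformly bounded on $X^{-s}$ for $s\in\{0,\frac12,1\}$. We seek $\eta_n$ in the range of $\Pi_n$ with
\begin{equation}\label{eq:galerkin}
\Pi_n\big(B(\eta_n)\,\pa_t\eta_n+E'(\eta_n)-g(t,\eta_n)\big)=0,\qquad\eta_n(0)=\Pi_n\eta^0 .
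\end{equation}
Let $\eta^0\in\cU_{M_0}$. Then $\Pi_n\eta^0\to\eta^0$ in $H^2$, so $\Pi_n\eta^0\in\cU_{2M_0}$ for large $n$. By \eqref{eq:B1}--\eqref{eq:B3}, the system \eqref{eq:galerkin} is an ODE with a locally Lipschitz right-hand side. It has a local solution in $\cU$ whose time derivative is locally Lipschitz. In Steps 1--3 we omit the index $n$ and write
\[
v=\pa_t\eta,\qquad\cD=\DP{B(\eta)v,v}.
\]

\emph{Step 1: Energy.} Testing \eqref{eq:galerkin} with $v$ gives
\begin{equation}\label{eq:energyid}
\frac d{dt}E(\eta)+\cD=\int_\omega(f+PR)\,\pa_tR\,dy+\beta\DP{\ell_R,bv}.
\end{equation}
By \eqref{eq:ell}, the last term is at most $\frac12\cD+C$, with no condition on $R$. The time integral of the preceding term is bounded, as one sees by integrating by parts in time and using $0<R<\frac12$. Thus $E(\eta(t))+\frac12\int_0^t\cD\le C$. By (A2), $\eta$ stays in a fixed set $\cU_M$, on which $E$ is bounded below. So the solution exists on $[0,T]$, and
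\begin{equation}\label{eq:step1}
\int_0^T\cD\,dt\le C,\qquad E(\eta(t))\le E(\eta(0))+Ct .
\end{equation}
The second estimate holds because, by \eqref{eq:B1}, the right-hand side of \eqref{eq:energyid} is now known to be at most $C\cD^{1/2}$.

\emph{Step 2: Dissipation rate.} We differentiate \eqref{eq:galerkin} in time and test with $v$. Denote by $\dot B$ and $\dot g$ the time derivatives of $B(\eta(t))$ and $g(t,\eta(t))$. Since $B$ is symmetric, $\cD'=2\DP{B\pa_tv,v}+\DP{\dot Bv,v}$. Hence, for a.e.\ $t$,
\[
\tfrac12\cD'+E''(\eta)[v,v]=-\tfrac12\DP{\dot Bv,v}+\DP{\dot g,v}.
\]
By \eqref{eq:B2} and \eqref{eq:B3}, we have $|\DP{\dot Bv,v}|\le C\N{v}_Y^3$ and $|\DP{\dot g,v}|\le C(1+\N{v}_Y)\N{v}_Y$. With \eqref{eq:E1}, \eqref{eq:agmon} and \eqref{eq:B1}, we obtain
\[
\tfrac12\cD'+c\N{v}_2^2\le C(1+\N{v}_Y^3)\le C(1+\cD\N{v}_2).
\]
Young's inequality now gives
\begin{equation}\label{eq:main}
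\cD'+c\N{v}_2^2\le C(1+\cD)^2 .
\end{equation}
We multiply by $t$ and apply Gronwall's inequality to $t(1+\cD)$. The coefficient $C(1+\cD)$ is integrable by \eqref{eq:step1}, so
\begin{equation}\label{eq:step2}
\sup_{t\le T}t\,\cD(t)+\int_0^Tt\N{v}_2^2\,dt\le C .
\end{equation}
Up to here, the constants depend on $\eta^0$ only through $M_0$.

If $\eta^0\in H^4(\omega)$, then $\Pi_n\eta^0$ is bounded in $H^4$. By Lemmas \ref{lemm:regular} and \ref{lemm:elastic}, $g-E'(\eta)$ is then bounded in $L^2(\omega)$ at $t=0$. Thus $\cD(0)\le C\N{v(0)}_0\le C\cD(0)^{1/2}$, and \eqref{eq:main} yields \eqref{eq:step2} without the weights $t$.

\emph{Step 3: Spatial regularity.} Let $\delta>0$, or $\delta=0$ if $\eta^0\in H^4(\omega)$. Then $\cD$ is bounded on $[\delta,T]$, and the constants in this step may depend on that bound. By \eqref{eq:galerkin} and \eqref{eq:domains},
\[
\N{\eta}_{H^{4-s}}\le C\N{\cA\eta}_{-s}\le C\N{g-B(\eta)v-\cQ'(\eta)}_{-s},\qquad s\in\{1,\tfrac12,0\}.
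\]
First take $s=1$. The Cauchy--Schwarz inequality for the form $B(\eta)$ and \eqref{eq:B1} give $\N{B(\eta)v}_{-1}\le C\cD^{1/2}$. With \eqref{eq:E2}, it follows that $\N{\eta}_{H^3}\le C$. As $\pa_1R=0$ at the ends, the even extension of $R$ lies in a compact subset of $\mathcal O$. Next take $s=\frac12$. Lemmas \ref{lemm:regular}(i) and \ref{lemm:elastic} give $\N{\eta}_{H^{7/2}}\le C$, so $R$ lies in a fixed set $\mathcal K_{M'}$. Finally, $s=0$ and Lemma \ref{lemm:regular}(ii) give $\N{\eta}_{H^4}\le C(1+\N{v}_1)$. Altogether, $(\eta_n)$ is bounded in $\EE(\delta,T)$.

\emph{Step 4: Passage to the limit.} By the Arzel\`a--Ascoli theorem, a subsequence converges to some $\eta$ in $C([0,T];X^1)$ and, for each $\delta>0$, in $C([\delta,T];H^{13/4}(\omega))$. Also $\pa_t\eta_n\rightharpoonup\pa_t\eta$ in $L^2(\delta,T;H^2)$. Since $H^{13/4}\hookrightarrow C^2$, Lemmas \ref{lemm:regular}(ii) and \ref{lemm:elastic} allow us to pass to the limit in \eqref{eq:galerkin}. Thus \eqref{eq:reduced} holds in $L^2(\omega)$ for a.e.\ $t$. By lower semicontinuity, the limit takes values in $\cU_M$, inherits the bounds of Step 3, and satisfies
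\begin{equation}\label{eq:limit}
\int_0^T\N{\pa_t\eta}_{1/2}^2+t\N{\pa_t\eta}_2^2\,dt\le C,\qquad E(\eta(t))\le E(\eta^0)+Ct .
\end{equation}
As $t\to0$, we have $\eta(t)\rightharpoonup\eta^0$ in $H^2$. The energy inequality and the weak continuity of $\cQ$ give $\limsup\DP{\cA\eta(t),\eta(t)}\le\DP{\cA\eta^0,\eta^0}$, so the convergence is strong. Hence $\eta$ is a solution, and it has the properties in (ii) if $\eta^0\in H^4(\omega)$.
\end{proof}

\subsection{Uniqueness of solutions for the mechanical subsystem}\label{subsec:uniqueness}

\begin{proof}[Proof of Theorem \ref{theo:mech}: uniqueness and continuous dependence]
Let $\eta^1,\eta^2$ be two solutions with the same load. By continuity, they take values in some $\cU_M$. Put $v^i=\pa_t\eta^i$, $B_i=B(\eta^i)$, $z=\eta^1-\eta^2$ and $N=\DP{B_1z,z}$. By \eqref{eq:B2}, $N$ is locally absolutely continuous on $(0,T]$. Testing the difference of the two equations \eqref{eq:reduced} with $z$ gives
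\[
\tfrac12N'+\DP{E'(\eta^1)-E'(\eta^2),z}=\tfrac12\DP{\dot B_1z,z}-\DP{(B_1-B_2)v^2,z}+\DP{g(t,\eta^1)-g(t,\eta^2),z}.
\]
Let $\lambda=1+\N{v^1}_Y+\N{v^2}_Y$. By \eqref{eq:E1} on the convex set $\cU_M$, and by \eqref{eq:B1}--\eqref{eq:B3} and \eqref{eq:agmon},
\[
\tfrac12N'+c\N{z}_2^2\le C\lambda\N{z}_Y^2\le C\lambda N^{2/3}\N{z}_2^{2/3}.
\]
Young's inequality yields $N'\le C\lambda^{3/2}N$. The coefficient need not be integrable at $t=0$, but it can only diverge slowly. Indeed, by \eqref{eq:agmon} and H\"older's inequality,
\[
\int_\delta^T\N{v^i}_Y^{3/2}dt\le C\Big(\int_0^T\N{v^i}_{1/2}^2dt\Big)^{\frac12}\Big(\int_0^Tt\N{v^i}_2^2\,dt\Big)^{\frac14}\Big(\log\frac T\delta\Big)^{\frac14}.
\]
On the other hand,
\begin{equation}\label{eq:short}
\N{z(t)}_{1/2}\le\N{z(0)}_{1/2}+C\delta^{1/2}\qquad\text{for }t\le\delta,
\end{equation}
and $N\le C\N{z}_1^2\le C\N{z}_{1/2}^{4/3}$, because $\N{z}_2\le2M$. Gronwall's inequality on $[\delta,T]$ therefore gives
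\begin{equation}\label{eq:long}
\N{z(t)}_{1/2}^2\le C\big(\N{z(0)}_{1/2}+\delta^{1/2}\big)^{4/3}\exp\Big(C\big(\log\tfrac T\delta\big)^{1/4}\Big)\qquad\text{for }t\ge\delta .
\end{equation}
If $z(0)=0$, the right-hand side tends to zero with $\delta$. This proves uniqueness.

Now let $\eta^0_j\to\eta^0$ in $\cU$, with solutions $\eta_j$ and $\eta$. The bounds of Section \ref{subsec:existence} are uniform in $j$, so \eqref{eq:short} and \eqref{eq:long} give $\eta_j\to\eta$ in $C([0,T];X^{1/2})$. It remains to show that $\eta_j(t_j)\to\eta(t)$ in $H^2$ whenever $t_j\to t$. For $t>0$, this follows from the uniform bound in $H^{7/2}$. For $t=0$, we have weak convergence, and $\limsup E(\eta_j(t_j))\le E(\eta^0)$ by \eqref{eq:limit}. The convergence is then strong, as in Step 4.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:contact}]
For large $j$, choose a potential $W_j$ that satisfies \eqref{eq:barrier} and vanishes on $[\frac1j,\frac12-\frac1j]$. Let $\eta_j$ be the solution for the energy $E_{sh}+\int_\omega W_j(R)\,dy$. It solves the problem for $E_{sh}$ up to the first time $T_j>0$ at which its radius reaches $\frac1j$ or $\frac12-\frac1j$. Conversely, a solution for $E_{sh}$ on a compact time interval coincides with $\eta_j$ for all large $j$, by Theorem \ref{theo:mech}. This gives uniqueness. If one of the times $T_j$ does not exist, the first alternative holds. Otherwise the $T_j$ increase strictly, and the second alternative holds with $T_*=\sup_jT_j$.
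\end{proof}

\subsection{Lipschitz dependence of the shear stress on the load}\label{subsec:stability}

From now on, Assumption \ref{assu:data} is in force, and all loads lie in a fixed bounded subset of $W^{1,\infty}(0,T;L^2(\omega))$. By Theorem \ref{theo:mech}(ii), the solutions are bounded in $\EE(0,T)$, and their radii lie in a fixed set $\mathcal K_M$. By \eqref{eq:agmon}, $\pa_t\eta$ is bounded in $L^6(0,T;Y)$.

\begin{prop}\label{prop:stability}
Let $\eta^1,\eta^2$ be the solutions with initial value $\eta^0$ and loads $f^1,f^2$, let $\tau^1,\tau^2$ be their shear stresses, and let $z=\eta^1-\eta^2$. Then, for $t\in[0,T]$,
\[
\N{z(t)}_{H^{5/2}}^2+\int_0^t\N{z}_{H^4}^2+\N{\pa_tz}_1^2+\N{\tau^1-\tau^2}_{L^2}^2\,ds\le C\int_0^t\N{f^1-f^2}_0^2\,ds .
\]
\end{prop}

\begin{proof}
We first consider a frozen operator $B=B(\eta^1(t_0))$. We claim that every $\zeta\in H^1(0,t;X^1)\cap L^2(0,t;D(\cA))$ with $\zeta(0)=0$ satisfies
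\begin{equation}\label{eq:frozen}
\int_0^t\N{\pa_t\zeta}_1^2\,ds\le C\int_0^t\N{B\pa_t\zeta+\cA\zeta}_0^2\,ds .
\end{equation}
By \eqref{eq:B1} and Lemma \ref{lemm:regular}(i), $\DP{B\cdot,\cdot}$ is an equivalent inner product on $X^{1/2}$. With respect to it, $\mathcal L=B^{-1}\cA$ is positive and self-adjoint, with form domain $H^2_0(\omega)$. By \eqref{eq:domains},
\[
D(\mathcal L^{1/6})=[D(\cA^{1/8}),D(\cA^{1/2})]_{1/3}=D(\cA^{1/4})=X^1,
\]
and the norms are equivalent uniformly in $t_0$. A scalar function with $\zeta(0)=0$ satisfies $\int_0^t|\zeta'|^2\le\int_0^t|\zeta'+\lambda\zeta|^2$ for all $\lambda\ge0$. Expanding in eigenfunctions of $\mathcal L$, we get $\int_0^t\N{\pa_t\zeta}_1^2\le C\int_0^t\N{\pa_t\zeta+\mathcal L\zeta}_1^2$. Since $B^{-1}:X^0\to X^1$ is bounded by Lemma \ref{lemm:regular}(ii), the claim follows.

Write $B_i=B(\eta^i)$ and $v^2=\pa_t\eta^2$, and let $h=B_1\pa_tz+\cA z$. Subtracting the two equations \eqref{eq:reduced} and using Lemmas \ref{lemm:regular}(ii) and \ref{lemm:elastic}, we obtain
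\begin{equation}\label{eq:h}
\N{h}_0\le C\N{f^1-f^2}_0+C(1+\N{v^2}_1)\N{z}_{H^{13/4}} .
\end{equation}
By interpolation, $\eta^1$ is bounded in $C^{1/12}([0,T];H^{13/4})$. So $t\mapsto B_1(t)$ has a fixed modulus of continuity in the norm of operators $X^1\to X^0$. Choose a smooth partition of unity $(\chi_j)$ on $[0,T]$ with short supports, and points $t_j$ in these supports. The functions $z_j=\chi_jz$ satisfy
\[
B_1(t_j)\pa_tz_j+\cA z_j=\chi_jh+\chi_j'B_1z+(B_1(t_j)-B_1)\pa_tz_j .
\]
We apply \eqref{eq:frozen}. If the supports are short enough, the last term can be absorbed. Summation over $j$ gives $\int_0^t\N{\pa_tz}_1^2\le C\int_0^t(\N{h}_0^2+\N{z}_1^2)$.

Furthermore, $\N{\cA z}_0\le\N{h}_0+C\N{\pa_tz}_1$, and $\N{\cA^{5/8}z(t)}_{L^2(\omega)}^2=2\int_0^t\DP{\cA z,\cA^{1/4}\pa_tz}\,ds$. Together with \eqref{eq:h}, this yields
\[
\N{\cA^{5/8}z(t)}_0^2+\int_0^t\N{\cA z}_0^2+\N{\pa_tz}_1^2\,ds\le C\int_0^t\N{f^1-f^2}_0^2+(1+\N{v^2}_1)^2\N{z}_{H^{13/4}}^2\,ds .
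\]
Since $\N{z}_{H^{13/4}}^2\le C\N{\cA^{5/8}z}_0\N{\cA z}_0$, we have
\begin{equation}\label{eq:absorb}
(1+\N{v^2}_1)^2\N{z}_{H^{13/4}}^2\le\ee\N{\cA z}_0^2+C_\ee(1+\N{v^2}_1)^4\N{\cA^{5/8}z}_0^2 .
\end{equation}
The function $\N{v^2}_1^4$ is integrable, so Gronwall's inequality gives the estimates for $z$. Finally, by Lemma \ref{lemm:regular}(ii),
\[
\N{\tau^1-\tau^2}_{L^2}\le C\N{\pa_tz}_1+C(1+\N{v^2}_1)\N{z}_{H^{13/4}},
\]
and we use \eqref{eq:absorb} once more.
\end{proof}

\subsection{Existence and stability for the advection-diffusion equation}\label{subsec:heat}

\begin{prop}\label{prop:heat}
For each load, problem \eqref{eq:heat} has exactly one solution $\Tt\in L^2(0,T;V)$ with $\pa_t(J\Tt)\in L^2(0,T;V')$. The solutions for two loads $f^1,f^2$ satisfy
\[
\N{\Tt^1(t)-\Tt^2(t)}_{L^2(\Omega)}^2\le C\int_0^t\N{f^1-f^2}_0^2\,ds\qquad\text{for }t\in[0,T].
\]
\end{prop}

\begin{proof}
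The matrices $F$ and $F^{-1}$ are bounded. The Jacobian $J=\rho\,\pa_r\rho/r$ is a positive smooth function of $(R,r)$ and equals $1$ for $r=0$. Hence $J$ and $1/J$ are bounded in $W^{1,\infty}(\Omega)$, and in this norm they depend Lipschitz continuously on $R\in C^1$. Moreover, $\pa_tJ$ is bounded in $L^6(0,T;L^\infty(\Omega))$. By Lemma \ref{lemm:regular}(ii) and $X^{1/2}\hookrightarrow L^4(\omega)$, the field $w$ is bounded in $L^\infty(0,T;L^4(\Omega_f))$, and $w\cdot n=(u\circ S)\cdot n$ is bounded in $L^\infty(0,T;L^4(\Gamma_f))$.

\emph{Existence and uniqueness.} We take $m=J\Tt$ as the unknown. The forms $(m,\zeta)\mapsto\mathfrak a(t;m/J,\zeta)$ are measurable in $t$ and uniformly bounded on $V\times V$. For $\zeta=m$, both surface integrals are nonnegative, because $J$ is continuous across $\Sigma$. With $\N{m}_{L^4}\le\ee\N{m}_V+C_\ee\N{m}_{L^2}$, we obtain
\begin{equation}\label{eq:garding}
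\mathfrak a(t;m/J,m)\ge c\N{m}_V^2-C\N{m}_{L^2}^2 .
\end{equation}
By Lions' theorem for such forms \cite[Chapter 3]{LM}, there is a unique solution $m\in L^2(0,T;V)\cap H^1(0,T;V')$, and it is uniformly bounded in this space.

\emph{Boundedness.} Let $\kappa_0$ be a bound for $|\Tt^0|$ and $|f_{in}|$, and put
\[
\kappa(t)=\kappa_0\exp\int_0^t\N{\pa_tJ/J}_{L^\infty}\,ds,\qquad\Theta=\Tt-\kappa .
\]
We have $w=0$ on $\Sigma$ and $Aw\cdot n=Jw\cdot n$ on $\Gamma_f$. The Piola transform $A(u\circ S)$ is solenoidal and $A\pa_tS=r^{-1}\rho\,\pa_t\rho\,e_r$, so $\Div(Aw)=-\pa_tJ$. For nonnegative $\zeta\in V$, it follows that
\begin{multline*}
\DP{\pa_t(J\Theta),\zeta}_{V',V}+\mathfrak a(t;\Theta,\zeta)\\
=-\int_{\Omega_f}J\kappa'\zeta_f\,dx-\int_{\Omega_s}(J\kappa'+\kappa\,\pa_tJ)\zeta_s\,dx+\int_{\Gamma_f}(\kappa-f_{in})(w\cdot n)^-\zeta_fJ\,d\sigma\le0 .
\end{multline*}
The function $\zeta=J\Theta^+$ is admissible, since $\Theta\le0$ on $\Gamma_D$. As $(\Theta_f^--\Theta_s^-)(\Theta_f^+-\Theta_s^+)\ge0$ on $\Sigma$, we have $\mathfrak a(t;\Theta,J\Theta^+)\ge\mathfrak a(t;\Theta^+,J\Theta^+)$. The chain rule for positive parts and \eqref{eq:garding} give $\frac d{dt}\N{J\Theta^+}_{L^2}^2\le C\N{J\Theta^+}_{L^2}^2$, so $\Theta^+=0$. The same argument applies to $-\Tt$. Thus $|\Tt|\le\kappa(T)\le C$.

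\emph{Stability.} The difference $m^1-m^2$ has initial value zero and solves the equation with the form $\mathfrak a_1(t;\cdot/J_1,\cdot)$ and the right-hand side
\[
\zeta\mapsto\mathfrak a_2(t;m^2/J_2,\zeta)-\mathfrak a_1(t;m^2/J_1,\zeta)-\int_{\Gamma_f}f_{in}\big(J_1(w^1\cdot n)^--J_2(w^2\cdot n)^-\big)\zeta_f\,d\sigma .
\]
In the terms containing $w$, we use the $L^\infty$ bounds for $m^2$ and $f_{in}$. With $z=\eta^1-\eta^2$, Lemma \ref{lemm:regular}(ii) gives
\[
\N{w^1-w^2}_{L^2(\Omega_f)}+\N{(w^1-w^2)\cdot n}_{L^2(\Gamma_f)}\le C(\N{z}_{H^4}+\N{\pa_tz}_1).
\]
Hence the right-hand side is bounded in $V'$ by $C(\N{z}_{C^1}\N{m^2}_V+\N{z}_{H^4}+\N{\pa_tz}_1)$. Since $H^{5/2}\hookrightarrow C^1$, the assertion follows from \eqref{eq:garding}, Gronwall's inequality, and Proposition \ref{prop:stability}.
\end{proof}

\subsection{Existence and uniqueness for the fully coupled system}\label{subsec:fixed}

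\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $C_0=k\N{c^0}_{L^\infty}+2\sup|G|$ and
\[
\mathcal C=\{c\in C([0,T];L^2(\omega)):\ c(0)=c^0,\ \N{c(t)-c(s)}_{L^\infty}\le C_0|t-s|\text{ for all }s,t\}.
\]
This is a nonempty closed subset of $C([0,T];L^2(\omega))$, and the loads $H(c)$ with $c\in\mathcal C$ are bounded in $W^{1,\infty}(0,T;L^2(\omega))$. Given $c\in\mathcal C$, let $\eta$ and $\tau$ be provided by Theorem \ref{theo:mech} with $f=H(c)$, and $\Tt$ by Proposition \ref{prop:heat}. Define
\[
\mathcal F(c)(t)=e^{-kt}c^0+\int_0^te^{-k(t-s)}G\big(\cdot,\mathcal T(\Tt_s)(s),\tau(s,\cdot)\big)\,ds .
\]
Then $k|\mathcal F(c)|\le k\N{c^0}_{L^\infty}+\sup|G|$, hence $|\pa_t\mathcal F(c)|\le C_0$ and $\mathcal F(c)\in\mathcal C$. By the same computation, the first component of any solution of the fully coupled system lies in $\mathcal C$. Since the subproblems are uniquely solvable, the solutions correspond one-to-one to the fixed points of $\mathcal F$.

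The value $\mathcal T(\Tt_s)(t)$ depends only on the temperature up to time $t$. Therefore (A4) and Propositions \ref{prop:stability} and \ref{prop:heat} give
\[
\N{\mathcal F(c^1)(t)-\mathcal F(c^2)(t)}_0^2\le C\int_0^t\N{c^1-c^2}_0^2\,ds
\]
for all $c^1,c^2\in\mathcal C$ and $t\in[0,T]$. By iteration, $\mathcal F^j$ has Lipschitz constant at most $((CT)^j/j!)^{1/2}$, so it is a contraction for large $j$. Banach's theorem shows that $\mathcal F$ has exactly one fixed point.
\end{proof}

\section*{Conclusion and Outlook}

We have shown that the thermoregulation model of \cite{HN}, with pressure conditions at the ends of the vessel, admits an elastic wall and a shear-dependent NO production without losing global existence or uniqueness. The underlying reason is that a slow viscous flow cannot steepen a radially moving shell to a singularity, however large the data are. The proof uses two features of the model in an essential way: the absence of inertia, and the fixed direction of the displacement, which provides the extension field in Proposition \ref{prop:key}. Inertial effects, tangential displacements, and a three-dimensional elastic description of the tissue are not covered here. The long-time behavior of the feedback loop, in particular the possibility of self-sustained oscillations of the vessel, is another natural question.

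\end{document}
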